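\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Algebraic axioms for fields with finite group scheme actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C60, 14L15; Secondary 12E30.}
\thanks{\textit{Key words and phrases}. Finite group scheme action, Model companion, PAC field, Simple theory.}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\spec}{Spec}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ka}{{\bf k}}
\newcommand{\ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\ra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
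\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hoffmann and Kowalski that the theory of fields with an action of a fixed finite group scheme has a model companion, and that this companion is simple. The proof treats all finite group schemes over all fields at once and uses no prolongations. It rests on three algebraic axioms: a Wronskian determinant does not vanish identically, the constants are pseudo-algebraically closed, and every irreducible polynomial in one variable with constant coefficients is linear. We also recover the application to finite group actions on fields of finite imperfection degree.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns existentially closed fields with an action of a finite group scheme. Let $\ka$ be any field and let $\fg$ be any finite group scheme over $\ka$, of order $e$. We give new proofs of the following results of Hoffmann and Kowalski \cite[Theorems 3.6, 4.12 and 5.6]{HK}.
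\begin{enumerate}
\item Fields with a $\fg$-action admit a model companion $\fg$-DCF (Theorem \ref{exists}).

\item Every completion of $\fg$-DCF is simple (Theorem \ref{simple}).

\item Fields with a named finite $p$-basis and an action of a finite group fixing it admit a model companion. It is interdefinable with an expansion by constants of $\fg$-DCF for a suitable $\fg$ (Theorem \ref{appthm}).
\end{enumerate}

In \cite{HK}, the first two results have separate proofs. The companion is given by geometric axioms, which require prolongations, the integrality of a ring over its invariants, and the definability of irreducibility of varieties. For simplicity, the degree of a $\fg$-field $K$ over its constants $C$ is bounded first. This is done by splitting $\fg$ into an \'{e}tale quotient and pieces of height one, and quoting earlier theorems for each kind of piece. The absolute Galois group of $C$ is then shown to be a Frattini cover of a finite group. More recently, Gogolok \cite{Go} has studied existential closedness for a wide class of iterative operators, with $\fg$-actions among the examples. His method is also geometric, and it relies on prolongations and on bounds for polynomial ideals.

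Here we obtain both results from one observation. Suppose that $K$ contains $e$ elements with non-zero Wronskian. They form a basis of \emph{every} $\fg$-extension $L$ of $K$ over its own constants $D$, so $L=K\otimes_CD$. Suppose also that every polynomial over $C$ of degree at least $2$ is reducible over $K$. Then $C\subseteq D$ is forced to be a regular extension. Hence $K$ is existentially closed in $L$ as soon as $C$ is pseudo-algebraically closed (PAC). These three conditions are first-order, they are necessary, and the one about polynomials directly yields at most $e$ generators of $\gal(C)$. Besides textbook algebra and model theory, the proofs of $(1)$ and $(2)$ quote only classical properties of pure PAC fields (Facts \ref{pac} and \ref{pacsimple}). No structure theory of $\fg$ is used.

The argument has several ancestors. For a finite \emph{group}, a characterization of this kind is in \cite[Section 3]{HK3}; see also Sj\"{o}gren \cite{Sj}. The passage to coordinates over the constants is \cite[Remark 2.3]{HK3}, and model companions for finite group actions are derived from the first-order nature of the PAC property in \cite{HKpac}. The infinitesimal case was studied in \cite{HKder}. The computation in Lemma \ref{basis} is a classical one from the theory of quotients (\cite[III, \S 2]{DeGa}, \cite[Section 12]{Mu}), and we follow the version in Skryabin's proof of \cite[Theorem 2.1]{Sk}. Our contribution is to see that these ideas suffice for an arbitrary $\fg$, where $C$ need not be perfect and $C\subseteq K$ need not be normal or separable. The reason is that the axiom about polynomials, applied to $X^p-c$, takes care of inseparability as well.

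Section \ref{secsetup} contains the definitions and three short lemmas on $\fg$-actions. The model companion is constructed in Section \ref{secexist}, where we also recover the geometric axioms of \cite{HK}. Simplicity is proved in Section \ref{secsimple}, and Section \ref{secapp} treats the application $(3)$.

\section{Finite group scheme actions: first-order set-up and frames}\label{secsetup}
We first fix the notation, which agrees with \cite{HK}, and then prove what we need about actions. All rings are commutative, and $\otimes$ without a subscript is taken over $\ka$. A general reference for group schemes is \cite{Wa}.

\subsection{Definitions and the language}
We write $\fg=\spec(H)$, where $H$ is a Hopf algebra of dimension $e$ over $\ka$ with comultiplication $\mu$ and counit $\pi$. A \emph{$\fg$-ring} is a $\ka$-algebra $R$ with an action of $\fg$ on $\spec(R)$, that is, with a $\ka$-algebra map $\partial:R\to R\otimes H$ such that
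\begin{equation}\label{coaction}
(\id\otimes\pi)\circ\partial=\id,\qquad (\partial\otimes\id)\circ\partial=(\id\otimes\mu)\circ\partial.
\end{equation}
These are equalities of ring homomorphisms, so they can be checked on generators. We identify $R$ with $R\otimes 1$. The \emph{constants} of $R$ are
$$R^{\fg}:=\{r\in R\ |\ \partial(r)=r\}.$$
They form a $\ka$-subalgebra, which is a field if $R$ is a field, and $\partial$ is $R^{\fg}$-linear.

Choose a basis $b_0,\ldots,b_{e-1}$ of $H$ with $\pi(b_0)=1$ and $\pi(b_i)=0$ for $i>0$, and write
$$\partial(r)=\sum_j\partial_j(r)\otimes b_j,\qquad \mu(b_l)=\sum_{i,j}c^{i,j}_l\,b_i\otimes b_j.$$
Then \eqref{coaction} reads $\partial_0=\id$ and $\partial_i\partial_j=\sum_lc^{i,j}_l\partial_l$. The language $L_{\fg}$ consists of the ring operations, names for the elements of $\ka$, and symbols for the maps $\partial_j$. In this language, $\fg$-fields are the models of an inductive theory.

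\subsection{Frames}
The next lemma is where the inverses in $\fg$ enter the proof.

\begin{lemma}\label{frac}
If a $\fg$-ring $R$ is a domain, then the action extends to its field of fractions $F$.
\end{lemma}
\begin{proof}
The ring endomorphism $r\otimes h\mapsto\partial(r)(1\otimes h)$ of $R\otimes H$ is an automorphism, since on points it is $(x,g)\mapsto(xg,g)$, with inverse $(x,g)\mapsto(xg^{-1},g)$. A non-zero $r\in R$ is not a zero divisor in $R\otimes H$, so neither is its image $\partial(r)$. Thus $\partial(r)$ is not a zero divisor in the localization $F\otimes H$. This is a finite-dimensional $F$-algebra, so $\partial(r)$ is a unit there. Hence $\partial$ extends to a homomorphism $F\to F\otimes H$, which still satisfies \eqref{coaction}.
\end{proof}

\begin{definition}
A \emph{frame} of a $\fg$-field $K$ is a tuple $v\in K^e$ whose \emph{Wronskian} $\det(\partial_j(v_i))_{i,j}$ is non-zero. Equivalently, the elements $\partial(v_i)$ form a $K$-basis of $K\otimes H$.
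\end{definition}

A frame of $K$ is clearly a frame of every $\fg$-field extension of $K$.

\begin{example}
\begin{enumerate}
\item Let $\fg=\ga[1]$ be the Frobenius kernel of the additive group in characteristic $p$. An action is a $\ka$-derivation whose $p$-th iterate is zero. If $t$ has derivative $1$, then $(1,t,\ldots,t^{p-1})$ is a frame.

\item Let $H=\mathbb{Q}[\varepsilon]/(\varepsilon^3-1)$ with $\mu(\varepsilon)=\varepsilon\otimes\varepsilon$, let $t=\sqrt[3]{2}$, and put $\partial(t)=t\otimes\varepsilon$, as in \cite[Example 2.3(4)]{HK}. Then $(1,t,t^2)$ is a frame of $\mathbb{Q}(t)$.
\end{enumerate}
\end{example}

As for finite groups, the regular representation supplies a frame.

\begin{lemma}\label{addframe}
Every $\fg$-field $K$ has a $\fg$-field extension with a frame.
\end{lemma}
\begin{proof}
Extend $\partial$ to $K[X_0,\ldots,X_{e-1}]$ by
$$\partial(X_l):=\sum_{i,j}c^{i,j}_l\,X_i\otimes b_j.$$
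On the $\ka$-span of the variables this is a copy of $\mu$, so \eqref{coaction} holds. The substitution $X_i\mapsto\pi(b_i)$ takes $\partial(X_l)$ to $(\pi\otimes\id)(\mu(b_l))=b_l$, so it takes the Wronskian of $(X_0,\ldots,X_{e-1})$ to $1$. This Wronskian is therefore non-zero, and we pass to the field of fractions by Lemma \ref{frac}.
\end{proof}

\begin{lemma}\label{basis}
Let $K$ be a $\fg$-field. If $v_1,\ldots,v_n\in K$ are such that $\partial(v_1),\ldots,\partial(v_n)$ is a basis of the $K$-span of $\partial(K)$, then $v_1,\ldots,v_n$ is a basis of $K$ over $K^{\fg}$. In particular, $[K:K^{\fg}]\leqslant e$, and every frame is a basis of $K$ over $K^{\fg}$.
\end{lemma}
\begin{proof}
The $v_i$ are linearly independent over $K^{\fg}$, because $\partial$ is $K^{\fg}$-linear. Let $x\in K$ and write
\begin{equation}\label{expand}
\partial(x)=\sum_ia_i\,\partial(v_i)\qquad(a_i\in K).
\end{equation}
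Applying $\id\otimes\pi$ gives $x=\sum_ia_iv_i$, so it remains to see that each $a_i$ is a constant.

Let $A:=K\otimes H$. By \eqref{coaction}, the maps $\partial\otimes\id$ and $\id\otimes\mu$ agree on $\partial(K)$. Let $w_i\in A\otimes H$ be their common value at $\partial(v_i)$. Applying both maps to \eqref{expand} and subtracting, we get the following relation in the free $A$-module $A\otimes H$:
$$\sum_i\big(\partial(a_i)-a_i\big)\,w_i=0.$$
The coordinate matrix of the $w_i$ is the image of the matrix $(\partial_j(v_i))$ under the ring homomorphism $\partial:K\to A$. The latter matrix has a non-zero $n\times n$ minor, and $\partial$ takes it to a unit. Hence the $w_i$ are linearly independent over $A$, and $\partial(a_i)=a_i$ for all $i$.
\end{proof}

\begin{remark}\label{coord}
Let $v$ be a frame of $K$, let $K\subseteq L$ be a $\fg$-field extension, and put $C:=K^{\fg}$ and $D:=L^{\fg}$. By Lemma \ref{basis}, $v$ is a basis both of $K$ over $C$ and of $L$ over $D$. This has two consequences.
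\begin{enumerate}
\item The fields $K$ and $D$ are linearly disjoint over $C$.

\item Identify $K$ with $C^e$ and $L$ with $D^e$ using $v$. The maps $\partial_j$ are $D$-linear, and the elements $v_iv_j$ and $\partial_j(v_i)$ have their coordinates in $C$. So the $L_{\fg}$-operations of $K$ and of $L$ are given by the same polynomials over $C$. In particular, $K$ is interpretable with parameters in the pure field $C$. Moreover, a quantifier-free $L_{\fg}$-formula over $K$ becomes a quantifier-free ring formula over $C$, the same one for $K$ and for $L$. Thus, if $C$ is existentially closed in $D$, then $K$ is existentially closed in $L$.
\end{enumerate}
\end{remark}

\section{Model companion}\label{secexist}
We now axiomatize the existentially closed $\fg$-fields. A field extension $C\subseteq D$ is \emph{regular} if $D$ is linearly disjoint from $C^{\alg}$ over $C$. Equivalently, $C$ is algebraically closed in $D$ and, in characteristic $p>0$, the field $D$ is linearly disjoint from $C^{1/p}$ over $C$ (see \cite[Section 2.6]{FrJa}). A field is \emph{PAC} if all absolutely irreducible varieties over it have rational points.

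\begin{fact}[{\cite[Section 11.3]{FrJa}}]\label{pac}
A field is PAC if and only if it is existentially closed in all its regular extensions. The PAC fields form an elementary class.
\end{fact}

\subsection{Algebraic axioms}
Consider the following conditions on a $\fg$-field $K$ with constants $C$.

\smallskip
\noindent\textbf{Algebraic axioms for $\fg$-DCF}
\begin{enumerate}
\item[(A1)] $K$ has a frame.
\item[(A2)] $C$ is PAC.
\item[(A3)] Every $f\in C[X]$ which is irreducible in $K[X]$ has degree $1$.
\end{enumerate}
\smallskip

Here (A1) is one existential sentence. Since $C$ is definable, (A2) is first-order by Fact \ref{pac}, and (A3) is one sentence for each degree. In characteristic $p>0$, the polynomial $X^p-c$ is irreducible over any field in which it has no root, so (A3) implies
\begin{equation}\label{roots}
C^{1/p}\subseteq K.
\end{equation}

\begin{theorem}\label{exists}
A $\fg$-field is existentially closed if and only if it satisfies \textup{(A1)--(A3)}. Hence the theory of $\fg$-fields, being inductive, has a model companion $\fg$-$\mathrm{DCF}$ given by these axioms.
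\end{theorem}
\begin{proof}
Suppose that $K$ is existentially closed. Then (A1) holds by Lemma \ref{addframe}. Let $C\subseteq D$ be any field extension such that $K\otimes_CD$ is a field. The $D$-linear extension of $\partial$ makes $K\otimes_CD$ a $\fg$-field extension of $K$ whose constants contain $D$. Being a constant is a quantifier-free condition, so $C$ is existentially closed in $D$. We use this twice.
\begin{itemize}
\item If $C\subseteq D$ is regular, then $K\otimes_CD$ is a field, because $C\subseteq K$ is finite (Lemma \ref{basis}). By Fact \ref{pac}, we get (A2).
\item If $f\in C[X]$ is irreducible over $K$, take $D=C[X]/(f)$. Then $K\otimes_CD=K[X]/(f)$ is a field. So $f$ has a root in $C$, and we get (A3).
\end{itemize}

Conversely, suppose that $K$ satisfies (A1)--(A3). Let $K\subseteq L$ be a $\fg$-field extension and $D:=L^{\fg}$. By (A1) and Remark \ref{coord}(1), $D$ is linearly disjoint from $K$ over $C$. Hence, if $a\in D$ is algebraic over $C$, its minimal polynomial over $C$ stays irreducible over $K$, and $a\in C$ by (A3). In characteristic $p>0$, the field $D$ is also linearly disjoint from $C^{1/p}$ over $C$, by \eqref{roots}. So $C\subseteq D$ is regular. By (A2) and Fact \ref{pac}, $C$ is existentially closed in $D$. By Remark \ref{coord}(2), $K$ is existentially closed in $L$.
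\end{proof}

\subsection{Comparison with the geometric axioms}
The existence theorem is stated in \cite{HK} in a geometric form. For completeness we derive that form too, by writing the argument of \cite[Section 3]{HK} in coordinates. Nothing else in this paper depends on it.

A \emph{$K$-variety} is an integral closed subscheme $V$ of some $\mathbb{A}^n_K$. Its \emph{prolongation} $\nabla(V)\subseteq(\mathbb{A}^n_K)^e$ is defined by the conditions
$$f^{\partial}\Big(\sum_ix_i\otimes b_i\Big)=0\qquad(f\in I(V)),$$
where $f^{\partial}$ is obtained by applying $\partial$ to the coefficients of $f$. We put
$$\bar{\partial}(a):=(\partial_i(a))_{i<e},\qquad c(x_0,\ldots,x_{e-1}):=\Big(\Big(\sum_lc^{i,j}_lx_l\Big)_{j<e}\Big)_{i<e}.$$

\begin{prop}
A $\fg$-field $K$ is existentially closed if and only if for all $K$-varieties $V$ and $W\subseteq\nabla(V)$ with $c(W)\subseteq\nabla(W)$, some $a\in V(K)$ satisfies $\bar{\partial}(a)\in W(K)$.
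\end{prop}
\begin{proof}
Let $V,W$ be as stated, and let $w=(w_0,\ldots,w_{e-1})$ be the coordinate functions on $W$. The inclusion $c(W)\subseteq\nabla(W)$ says that $\partial$ extends to a homomorphism $K[W]\to K[W]\otimes H$ with $\partial_i(w_j)=\sum_lc^{i,j}_lw_l$. The counit and coassociativity laws of $H$ are
$$c^{0,j}_l=c^{j,0}_l=\delta^j_l,\qquad \sum_lc^{i,j}_lc^{h,l}_m=\sum_lc^{h,i}_lc^{l,j}_m.$$
They give \eqref{coaction} on the generators $w_j$, and also $\bar{\partial}(w_0)=w$. Applying $\id\otimes\pi$ to the equations of $\nabla(V)$ shows that $w_0$ is a point of $V$. By Lemma \ref{frac}, $w_0$ is thus a solution in the $\fg$-field extension $K(W)$. If $K$ is existentially closed, there is a solution in $K$.

For the converse, after adding variables it is enough to solve in $K$ a system of polynomial equations over $K$ in $\bar{\partial}(x)$ which has a solution $u$ in a $\fg$-field extension. Let $V$ and $W$ be the loci of $u$ and $\bar{\partial}(u)$ over $K$. Applying $\partial$ to their equations shows that $\bar{\partial}(u)$ lies on $\nabla(V)$ and that $c(\bar{\partial}(u))=\bar{\partial}(\bar{\partial}(u))$ lies on $\nabla(W)$. Hence $W\subseteq\nabla(V)$ and $c(W)\subseteq\nabla(W)$, and any $a$ with $\bar{\partial}(a)\in W(K)$ solves the system.
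\end{proof}

\section{The Galois group of the constants and simplicity}\label{secsimple}
We show next that (A3) also controls the absolute Galois group $\gal(C)$, which we identify with $\aut(C^{\alg}/C)$. A field is \emph{bounded} if it has finitely many separable extensions of each finite degree. Like \cite{HK}, we use the following theorem, in which the field need not be perfect.

\begin{fact}[{\cite[Section 4]{ChPi}; see also \cite[Fact 2.6.7]{Kim}}]\label{pacsimple}
The theory of any bounded PAC field is simple.
\end{fact}

\begin{lemma}\label{bounded}
Let $K\models\fg$-$\mathrm{DCF}$ and $C=K^{\fg}$. Choose $\sigma_1,\ldots,\sigma_n\in\gal(C)$, with $n\leqslant e$, whose restrictions to $K$ are all the $C$-embeddings $K\to C^{\alg}$. Then $\sigma_1,\ldots,\sigma_n$ generate $\gal(C)$ topologically. In particular, $C$ is bounded.
\end{lemma}
\begin{proof}
Let $a\in C^{\sep}$ be fixed by all the $\sigma_i$, and let $f$ be its minimal polynomial over $C$. Any root of $f$ has the form $\rho^{-1}(a)$ for some $\rho\in\gal(C)$. If $\sigma_i$ agrees with $\rho$ on $K$, then $\rho^{-1}\sigma_i$ fixes $K$ pointwise and takes $a$ to this root. So the roots of the separable polynomial $f$ are all conjugate over $K$, and $f$ is irreducible over $K$. By (A3), $a\in C$. The first assertion follows by Galois theory.

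Consequently, $\gal(C)$ has only finitely many continuous homomorphisms to each finite symmetric group, hence only finitely many open subgroups of each index.
\end{proof}

\begin{theorem}\label{simple}
Every completion of $\fg$-$\mathrm{DCF}$ is simple.
\end{theorem}
\begin{proof}
Let $K$ be a model. Its field of constants $C$ is PAC by (A2) and bounded by Lemma \ref{bounded}, so the theory of $C$ is simple by Fact \ref{pacsimple}. By Remark \ref{coord}(2), the $L_{\fg}$-structure $K$ is interpretable in $C$ with parameters, so its theory is simple too.
\end{proof}

This completes the proof of the main theorem. The same axioms determine when the theory is stable or supersimple (compare \cite[Remark 4.13]{HK}). For this we need one more standard result.

\begin{fact}\label{finer}
A bounded PAC field is stable if and only if it is separably closed \textup{(\cite{Du,Wo})}. It is supersimple if and only if it is perfect \textup{(\cite{Hr,PiPo})}.
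\end{fact}

\begin{cor}\label{types}
A completion of $\fg$-$\mathrm{DCF}$ is stable if and only if $\fg$ is infinitesimal. It is supersimple if and only if $\fg$ is \'{e}tale.
\end{cor}
\begin{proof}
Let $K$ be a model with constants $C$ and a frame $v$. The $K$-algebra map
$$K\otimes_CK\ra K\otimes H,\qquad a\otimes x\mapsto a\,\partial(x)$$
takes the basis $(1\otimes v_i)_i$ to a basis, so it is an isomorphism. Hence $\fg$ is infinitesimal (has just one geometric point) exactly when $C\subseteq K$ is purely inseparable. By Lemma \ref{bounded} with $\sigma_1=\id$, this happens exactly when $C$ is separably closed. Likewise, $\fg$ is \'{e}tale exactly when $C\subseteq K$ is separable. By \eqref{roots}, this happens exactly when $C$ is perfect. Since $K$ and $C$ interpret each other, Fact \ref{finer} applies.
\end{proof}

\section{Finite group actions on fields with a finite $p$-basis}\label{secapp}
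We finish with the application from \cite[Section 5]{HK}. Fix a prime $p$, an integer $d>0$ and a finite group $G$. Let $T_G$ be the theory of fields of characteristic $p$ with a named $p$-basis $t=(t_1,\ldots,t_d)$, with the functions $\lambda_{\alpha}$ determined by
$$x=\sum_{\alpha\in\{0,\ldots,p-1\}^d}\lambda_{\alpha}(x)^p\,t^{\alpha},$$
and with an action of $G$ by field automorphisms fixing each $t_j$. Such automorphisms commute with the $\lambda_{\alpha}$.

In this section we take
$$\ka=\mathbb{F}_p,\qquad\fg=\ga[1]^d\times G,\qquad e=p^d|G|.$$
A $\fg$-field is then a field of characteristic $p$ with commuting derivations $D_1,\ldots,D_d$, whose $p$-th iterates vanish, and with an action of $G$ commuting with them. Let $\Sigma(t)$ be the quantifier-free formula saying that $G$ fixes each $t_j$ and that $D_i(t_j)=\delta^j_i$ for all $i,j$.

\begin{lemma}\label{pbasis}
In any model $K$ of $\fg$-$\mathrm{DCF}$, the formula $\Sigma$ has a solution, and every solution is a $p$-basis of $K$.
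\end{lemma}
\begin{proof}
The formula $\Sigma$ prescribes an extension of the $\fg$-action to the field of rational functions $K(t_1,\ldots,t_d)$, so it has a solution in $K$.

Let $F:=K^G$ and $C:=K^{\fg}$. Lemma \ref{basis}, applied to the actions of $G$ on $K$ and of $\ga[1]^d$ on $F$, gives $[K:F]\leqslant|G|$ and $[F:C]\leqslant p^d$. Both are equalities, since $[K:C]=p^d|G|$ by (A1). Clearly $F^p\subseteq C$. By \eqref{roots}, each element of $C$ has a $p$-th root in $K$, which is unique and hence fixed by $G$. So $C=F^p$, and
$$p^d|G|=[K:K^p]\,[K^p:F^p]=[K:K^p]\,|G|.$$
Thus $[K:K^p]=p^d$. A solution $t$ of $\Sigma$ is $p$-independent, because $D_i$ vanishes on $K^p(t_j\ |\ j\neq i)$ but not at $t_i$. Therefore it is a $p$-basis.
\end{proof}

\begin{theorem}\label{appthm}
The theory $T_G$ has a model companion, which is interdefinable with $\fg$-$\mathrm{DCF}\cup\{\Sigma(t)\}$. Its completions are simple and not supersimple, and they are unstable if $G$ is non-trivial.
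\end{theorem}
\begin{proof}
Setting $D_i:=\partial/\partial t_i$ identifies the models of $T_G$ with the $\fg$-fields having a named $p$-basis $t$ which satisfies $\Sigma$. The two structures are uniformly definable from each other. They also have the same embeddings, namely the $G$-equivariant field embeddings preserving $t$.

By Lemma \ref{pbasis}, every model of $\fg$-DCF$\,\cup\,\{\Sigma(t)\}$ is such a structure. By Theorem \ref{exists}, every such structure embeds into a model of $\fg$-DCF, where $\Sigma(t)$ still holds, and all embeddings between models of $\fg$-DCF$\,\cup\,\{\Sigma(t)\}$ are elementary. So this theory, translated into the language of $T_G$, is a model companion of $T_G$. The last assertion follows from Theorem \ref{simple} and Corollary \ref{types}.
\end{proof}

\end{document}
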